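\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\S}{\mathcal{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bC}{\mathbf{C}}

\title{Sharper Tur\'an theorems for even cycles in random hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ex(G^r_{n,p},C^r_{2\ell})$ be the largest number of edges in a subgraph of the random $r$-graph $G^r_{n,p}$ with no linear cycle of length $2\ell$. Nie, and independently Mubayi and Yepremyan, determined it up to polylogarithmic factors for $r\ge4$. For $r=3$ a polynomial gap remained. We prove that a.a.s.
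\[
\ex(G^3_{n,p},C^3_{2\ell})\le(\log n)^{O(1)}\max\left\{n^{1+\frac1{2\ell-1}},\ p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}},\ pn^2\right\},
\]
which improves Nie's bound by a power of $n$ for every $\ell\ge3$. The new exponent is optimal if the exponent in the Moore bound is attained by hypergraphs of girth greater than $2\ell$ and suitable growing uniformity. We also show that $\ex(G^r_{n,p},C^r_{2\ell})=(\ell-1+o(1))p\binom n{r-1}$ when $r=3$ and $p\ge n^{-1+\frac3{6\ell-4}}(\log n)^{C}$, and when $r\ge4$ and $p\ge n^{-r+2+\frac1{2\ell-1}}(\log n)^{C}$. The latter range is optimal up to the logarithmic factor.
\end{abstract}

\section{Introduction}
For a family $\F$ of $r$-uniform hypergraphs, or \emph{$r$-graphs}, the \emph{Tur\'an number} $\ex(n,\F)$ is the maximum size of an $\F$-free $r$-graph on $n$ vertices. The \emph{linear cycle} $C^r_k$ is obtained from the graph cycle $C_k$ by adding $r-2$ new vertices to each edge. For $r\ge3$ and $\ell\ge2$, results of F\"uredi and Jiang~\cite{FJ} and of Kostochka, Mubayi and Verstra\"ete~\cite{KMV} give $\ex(n,C^r_{2\ell})=(\ell-1+o(1))\binom n{r-1}$. The lower bound comes from the $r$-sets that meet a fixed set of $\ell-1$ vertices.

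Let $G^r_{n,p}$ contain each $r$-subset of $[n]$ independently with probability $p$, and let $\ex(G^r_{n,p},F)$ be the maximum size of an $F$-free subgraph of it. We write \emph{a.a.s.} for ``with probability tending to $1$ as $n\to\infty$''. Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} settled this problem when $F$ is not $r$-partite. For the graph cycle $C_{2\ell}$, Morris and Saxton~\cite{MS} proved an upper bound that is essentially tight if the girth conjecture of Erd\H{o}s and Simonovits~\cite{ES82} holds.

Mubayi and Yepremyan~\cite{MY20} began the study of linear even cycles in $G^r_{n,p}$. For $p\ge n^{-r+1+\frac1{2\ell-1}}$, the deletion method and the construction above show that a.a.s.
\begin{equation}\label{eq:lower}
\ex(G^r_{n,p},C^r_{2\ell})=\Omega\left(\max\left\{n^{1+\frac1{2\ell-1}},\,pn^{r-1}\right\}\right).
\end{equation}
Nie~\cite{Nie} proved the following theorem, which makes (\ref{eq:lower}) essentially tight for $r\ge4$. Mubayi and Yepremyan~\cite{MY23} obtained almost the same result independently.

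\begin{thm}[\cite{Nie}]\label{thm:old4}
Let $r\ge4$ and $\ell\ge2$. If $p\ge n^{-r+2+\frac1{2\ell-1}}(\log n)^{2r-2}$, then a.a.s.\ $\ex(G^r_{n,p},C^r_{2\ell})=O(pn^{r-1})$.
\end{thm}

For triple systems, the best upper bound we know of has a third term.

\begin{thm}[\cite{Nie}]\label{thm:old3}
Let $\ell\ge2$. Then a.a.s.
\[
\ex(G^3_{n,p},C^3_{2\ell})\le(\log n)^{O(1)}\max\left\{n^{1+\frac1{2\ell-1}},\ p^{\frac{2\ell-2}{\ell(4\ell-3)}}n^{1+\frac1\ell},\ pn^2\right\}.
\]
Moreover, a.a.s.\ $\ex(G^3_{n,p},C^3_{2\ell})=O(pn^2)$ if $p\ge n^{-1+\frac{2\ell-1}{4\ell^2-5\ell+2}}(\log n)^{C}$, where $C=C(\ell)$.
\end{thm}

Nie and Spiro~\cite{NS} extended these methods to general expansions and drew attention to the missing case $r=3$. Jiang and Longbrake~\cite{JL} determined the leading constant in Theorem~\ref{thm:old4} for $r\ge5$ and sufficiently large $p$. More recently, Balogh, Garcia and Methuku~\cite{BGM} showed that there are $2^{(1+o(1))\ex(n,C^r_k)}$ $C^r_k$-free $r$-graphs on $[n]$ for all $r,k\ge3$.

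\subsection{Our results}
Our main theorem lowers the exponents in Theorem~\ref{thm:old3} and finds the leading constant for large $p$.

\begin{thm}\label{thm:main3}
For every $\ell\ge2$ there exists $C>0$ such that the following holds. Let
\[
p_0=n^{-1+\frac1{4\ell-2}},\qquad p_1=n^{-1+\frac3{6\ell-4}}(\log n)^C.
\]
Then a.a.s.
\[
\ex(G^3_{n,p},C^3_{2\ell})\le
\begin{cases}
n^{1+\frac1{2\ell-1}}(\log n)^C,&\text{if }p\le p_0;\\[2pt]
p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}}(\log n)^C,&\text{if }p_0\le p\le p_1.
\end{cases}
\]
If $p\ge p_1$, then a.a.s.\ $\ex(G^3_{n,p},C^3_{2\ell})=(\ell-1+o(1))p\binom n2$.
\end{thm}

The ratio of the middle term of Theorem~\ref{thm:old3} to ours is
\[
(p/p_0)^{\frac{(\ell-2)(2\ell-1)}{\ell(3\ell-1)(4\ell-3)}}.
\]
So the exponents agree for $\ell=2$, and for $\ell\ge3$ ours is smaller throughout the range left open in~\cite{Nie}. For instance, for $C^3_6$ the bound $p^{4/27}n^{4/3}$ becomes $p^{1/8}n^{21/16}$. The range in which the answer is known to have order $pn^2$ now starts at $n^{-11/14+o(1)}$ instead of $n^{-18/23+o(1)}$.

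We also obtain the leading constant in Theorem~\ref{thm:old4}.

\begin{thm}\label{thm:main4}
For every $r\ge4$ and $\ell\ge2$ there exists $C>0$ such that if $p\ge n^{-r+2+\frac1{2\ell-1}}(\log n)^C$, then a.a.s.
\[
\ex(G^r_{n,p},C^r_{2\ell})=(\ell-1+o(1))\,p\binom n{r-1}.
\]
\end{thm}

By (\ref{eq:lower}), this range of $p$ is best possible up to the logarithmic factor.

Between $p_0$ and $p_1$, Theorem~\ref{thm:main3} does not match (\ref{eq:lower}), and we do not determine the exponent there unconditionally. As in the graph case, however, our bound is tight under a girth hypothesis. A hypergraph has \emph{girth} greater than $2\ell$ if its vertex--edge incidence graph has no cycle of length at most $4\ell$. Let $\ex(N,\B^k_{[2\ell]})$ be the maximum size of such a $k$-graph on $N$ vertices. For $2\le k\le N^{1/(2\ell)}$, the bipartite Moore bound~\cite{Hoo} gives $\ex(N,\B^k_{[2\ell]})=O(N^{1+1/\ell}/k^2)$.

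\begin{thm}\label{thm:tight}
Let $\ell\ge2$ and $\frac13\le\alpha\le\frac12$. Suppose that, as $N\to\infty$,
\begin{equation}\label{eq:moore}
\ex(N,\B^k_{[2\ell]})\ge N^{1+\frac1\ell-o(1)}/k^2\qquad\text{for }k=\lfloor N^{\alpha/\ell}\rfloor.
\end{equation}
Then for $p=n^{-1+\frac{2-3\alpha}{2\ell-2+2\alpha}}$, a.a.s.\ $\ex(G^3_{n,p},C^3_{2\ell})=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}+o(1)}$.
\end{thm}

As $\alpha$ decreases from $\frac12$ to $\frac13$, this $p$ runs from $p_0$ to $p_1n^{-o(1)}$. Hence a polynomial improvement of Theorem~\ref{thm:main3} anywhere in its middle range would give a power saving over the Moore bound. For $\alpha=\frac12$, the hypothesis (\ref{eq:moore}) is a form of the Erd\H{o}s--Simonovits conjecture for graphs of girth greater than $4\ell$. Its analogue for fixed $k$ is conjectured by Spiro and Verstra\"ete~\cite{SV}. We make no claim that (\ref{eq:moore}) is true.

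\subsection{Proof outline}
The upper bounds follow from a new balanced supersaturation theorem and the container method~\cite{BMS15,ST}. As in~\cite{Nie}, we repeatedly remove $(r-1)$-sets of small codegree. If many edges are removed, then the shadow is dense. We find cycles there and extend them, following~\cite{MY20,Nie}. When the codegrees involved are bounded, the extension uses the canonical Ramsey method of~\cite{KMV}, which was applied to balanced supersaturation in~\cite{BGM}.

The new ingredient, Lemma~\ref{lem:walk}, treats $3$-graphs in which all positive codegrees are large. In this case Nie grows the whole cycle greedily from one edge, using an idea of Balogh, Narayanan and Skokan~\cite{BNS}. We start instead from two random walks of length $m\le\ell$ that are independent given their common endpoints. This kind of gluing is familiar from work on Sidorenko's conjecture~\cite{CKLL}. We then reach length $2\ell$ by replacing the first and last edge of one walk with greedily grown detours. (A single edge is replaced by two in the treatment of odd cycles in~\cite{BGM}.) The case $m=1$ is the greedy construction. The case $m=\ell-1$ produces the new exponent.

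The difficulty is that two walks with common endpoints may be strongly correlated. We choose $m$ by taking, inside a random walk of length $\ell$, the segment whose endpoints are most correlated, with a weight that depends on its length. Maximality controls every shorter segment. If $m<\ell$, it also shows that many walks share their endpoints, and this gain pays for the detours.

\subsection{Notation and structure}
Unless stated otherwise, hypergraphs have vertex set $[n]$ and $n$ is sufficiently large. We write $\deg(\sigma)$ for the number of edges containing a set $\sigma$, and call $\sigma$ a \emph{$k$-shadow} if $|\sigma|=k$ and $\deg(\sigma)>0$. For a collection $\S$ of cycles, $\Delta_j(\S)$ is the largest number of its members containing $j$ given edges. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $r$, $\ell$ and a fixed $\epsilon>0$. We write $f\lesssim g$ if $f\le(\log n)^Cg$ for large $n$, where $C$ depends only on $r$ and $\ell$.

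Section~\ref{sec:super} proves balanced supersaturation, and Section~\ref{sec:cont} turns it into a container theorem. Theorems~\ref{thm:main3} and~\ref{thm:main4} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:tight} in Section~\ref{sec:lower}.

\section{Balanced supersaturation}\label{sec:super}
Call an $r$-graph $H$ \emph{$B$-balanced} if there is a random copy $\bC$ of $C^r_{2\ell}$ in $H$ such that
\[
\Pr[J\subset\bC]\lesssim\frac{B^{|J|-1}}{e(H)^{|J|}}\qquad\text{for every nonempty }J\subset E(H).
\]
This property passes from $B$ to any $B'$ with $B\lesssim B'$. It also passes from a subgraph $F$ to $H$ if $e(H)\lesssim e(F)$. Define
\[
B_3(t)=n\max\left\{n^{\frac1{2\ell-1}},\ (n^3/t^2)^{\frac1{6\ell-4}}\right\},\qquad B_r(t)=n^{1+\frac1{2\ell-1}}\quad(r\ge4).
\]
Note that $B_3(t)=n^{1+\frac1{2\ell-1}}$ for $t\ge n^{\frac1{4\ell-2}}$. The goal of this section is the following theorem.

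\begin{thm}\label{thm:super}
Let $r\ge3$, $\ell\ge2$ and $\epsilon>0$. Every $r$-graph with $tn^{r-1}\ge(\ell-1+\epsilon)\binom n{r-1}$ edges is $B_r(t)$-balanced.
\end{thm}

We use two known results. In each, $\bC$ is a uniformly random member of the collection of cycles that the cited result provides.

\begin{thm}[Morris and Saxton~\cite{MS}, in the form of {\cite[Theorem 2.1]{Nie}}]\label{thm:MS}
For every $\ell\ge2$ there exists $K$ such that every graph $G$ with $e(G)\ge Kn^{1+1/\ell}$ is $B$-balanced for
\[
B=n\max\left\{n^{\frac1{2\ell-1}},\ (n^2/e(G))^{\frac1{\ell-1}}\right\}.
\]
\end{thm}

\begin{lem}[Nie {\cite[Lemma 2.3]{Nie}}]\label{lem:greedy}
For every $r\ge3$ and $\ell\ge2$ there exists $K$ such that the following holds for $D\ge K$. If $H$ is a nonempty $r$-graph in which every $(r-1)$-shadow has codegree at least $D$, then $H$ is $B$-balanced for $B=e(H)D^{-r+1+\frac1{2\ell-1}}$.
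\end{lem}

The next lemma replaces Lemma~\ref{lem:greedy} when $r=3$.

\begin{lem}\label{lem:walk}
For every $\ell\ge2$ there exists $K$ such that the following holds. Let $H$ be a $3$-graph with $M\ge1$ edges in which every $2$-shadow has codegree at least $D$. Let $d\ge1$, and put $\tau=nd/M$ and $\rho=\tau D^2$. If
\begin{equation}\label{eq:hyp}
D\ge Kd^{\ell-1},\qquad \rho\ge d^{1/3},\qquad d^{2\ell-1}\ge n,\qquad d^{2\ell-2}\rho^2\ge n,
\end{equation}
then $H$ is $nd$-balanced.
\end{lem}

\begin{proof}
We construct a random copy $\bC$ with $\Pr[J\subset\bC]=O(\tau^{|J|-1}/M)$. On the non-isolated vertices define
\[
\pi(x)=\frac{\deg(x)}{3M},\qquad P(x,y)=\frac{\deg(xy)}{2\deg(x)}\quad(x\ne y),\qquad P(x,x)=0.
\]
Then $P$ is a reversible Markov chain with stationary distribution $\pi$, so $R_j(x,y)=P^j(x,y)/\pi(y)$ is symmetric. In the link graph of $x$, the vertex $y$ has $\deg(xy)$ neighbours, each of degree at least $D$. Hence $2\deg(x)\ge D\deg(xy)$, and therefore
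\begin{equation}\label{eq:P}
P^j(x,y)\le1/D\qquad\text{for all }j\ge1.
\end{equation}

A \emph{walk} of length $m$ is a sequence $W=(x_0,z_1,x_1,\dots,z_m,x_m)$ such that each $e_i=\{x_{i-1},z_i,x_i\}$ is an edge. Give it the weight
\[
\omega(W)=\pi(x_0)\prod_{i=0}^{m-1}\frac1{2\deg(x_i)}.
\]
This is a probability distribution on walks of length $m$, and it is invariant under reversal. Under $\omega$ the $x_i$ form the stationary chain. Given the $x_i$, the $z_i$ are independent, and each is uniform among its possible values.

\medskip\noindent\textbf{Step 1: choosing the length.}
Let $a_\ell=1$, and let $a_j=d^{(4(\ell-j)-1)/3}$ for $1\le j<\ell$. Call a walk of length $m\le\ell$ \emph{good} if
\begin{enumerate}
\item[(G1)] $\deg(x_i)\ge M/(\ell n)$ for all $i$;
\item[(G2)] $R_m(x_0,x_m)\ge a_m/4$;
\item[(G3)] $R_{j-i}(x_i,x_j)/a_{j-i}\le R_m(x_0,x_m)/a_m$ for all $0\le i<j\le m$.
\end{enumerate}
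These conditions do not involve the $z_i$. By (G1), we have $1/\deg(x_i)=O(\tau/d)$ on a good walk.

A random walk of length $\ell$ violates (G1) with probability at most $(\ell+1)/(3\ell)\le1/2$. The pair $(x_0,x_\ell)$ equals $(u,v)$ with probability $\pi(u)\pi(v)R_\ell(u,v)$, so the walk violates (G2) with probability at most $1/4$. If it satisfies both conditions, then a segment from $x_i$ to $x_j$ that maximises $R_{j-i}(x_i,x_j)/a_{j-i}$ is good. There are at most $\ell^2$ segments, and each fixed one has law $\omega$. So we may fix $m\in[\ell]$ such that the good walks of length $m$ have total weight at least $1/(4\ell^2)$.

Let $q(u,v)=\pi(u)\pi(v)R_m(u,v)$ be the weight of all walks of length $m$ from $u$ to $v$. When $q(u,v)>0$, let $\omega_{uv}=\omega/q(u,v)$ be the conditional distribution on these walks. For $I\subset[m]$, an \emph{$I$-pattern} prescribes the ordered triples $(x_{i-1},z_i,x_i)$ for $i\in I$. A \emph{gap} of $I$ is a maximal interval of $[m]\setminus I$.

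\begin{claim}\label{claim:pattern}
Fix a nonempty $I\subset[m]$ and an $I$-pattern. Let $\mathcal W$ be the set of good walks with this pattern.
\begin{enumerate}
\item[(a)] $\omega(\mathcal W)=O((\tau/d)^{|I|-1}/M)$.
\item[(b)] If $I\ne[m]$, then $\omega_{uv}(\mathcal W)=O(\tau^{|I|}d^{|I|/3})$ for all $u,v$. If in addition $m=\ell$ or $I$ has at least two gaps, then $\omega_{uv}(\mathcal W)=O(\tau^{|I|}d^{(|I|-1)/3})$.
\end{enumerate}
\end{claim}

\begin{proof}
For (a), assume $\mathcal W\ne\emptyset$. The first prescribed triple occurs with probability $1/(6M)$. Given the past, each later one occurs with probability at most $1/(2\deg(x_{i-1}))=O(\tau/d)$.

For (b), assume that some walk in $\mathcal W$ goes from $u$ to $v$. The pattern and $u,v$ determine the two end vertices of every gap. Let a longest gap have length $g$ and end vertices $x,y$, and let the other gaps have lengths $g_1,\dots,g_h$. Sum $\omega$ over all walks from $u$ to $v$ with the pattern, running the chain forwards from $u$ to $x$ and backwards from $v$ to $y$. The result is $\pi(u)\pi(v)R_g(x,y)$ times a factor $O(\tau/d)$ for each $i\in I$ and a transition probability for each other gap. Divide by $q(u,v)$ and use (\ref{eq:P}) and (G3) to get
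\[
\omega_{uv}(\mathcal W)=O\left((\tau/d)^{|I|}D^{-h}a_g/a_m\right).
\]
Now $a_g/a_m$ equals $d^{4(m-g)/3}$ if $m<\ell$, and is smaller by a factor $d^{1/3}$ if $m=\ell$. We have $m-g=|I|+g_1+\dots+g_h$. Also $g_i\le g$ and $g+g_i\le m-1$, so
\[
d^{4g_i/3}\le d^{2(\ell-1)/3}\le d^{-1/3}D.
\]
Thus $\omega_{uv}(\mathcal W)=O(\tau^{|I|}d^{(|I|-h)/3})$, with a further factor $d^{-1/3}$ if $m=\ell$.
\end{proof}

\noindent\textbf{Step 2: building a cycle.}
For good walks $W$ and $W'=(x'_0,z'_1,\dots,x'_m)$ that both go from $u$ to $v$, put
\[
\mu(W,W')=\frac{\omega(W)\omega(W')}{q(u,v)}=\omega(W)\,\omega_{uv}(W').
\]
The measure $\mu$ is symmetric, and each of its marginals is at most $\omega$. Since $\sum_{u,v}q(u,v)=1$, the Cauchy--Schwarz inequality shows that $\mu$ has total mass at least $1/(16\ell^4)$. Reading $W$ forwards and $W'$ backwards, (G1) and (G2) give
\begin{equation}\label{eq:full}
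\mu(W,W')=O\left((\tau/d)^{2m}/a_m\right).
\end{equation}

For $i\in[m]$ let $k_i=1+(\ell-m)(\mathbf 1_{i=1}+\mathbf 1_{i=m})$, so that $m+\sum_ik_i=2\ell$. Whenever $k=k_i\ge2$, replace the edge $e_i$ of $W$ by a random \emph{detour} with $k$ edges, as follows.
\begin{enumerate}
\item[(i)] Put $y_0=x_{i-1}$, $y_k=x_i$ and $y_{k-1}=z_i$. For $j=k-2,\dots,1$ in turn, choose $y_j$ uniformly subject to $\{y_0,y_j,y_{j+1}\}\in E(H)$.
\item[(ii)] For $j\in[k]$, choose $w_j$ uniformly subject to $\{y_{j-1},w_j,y_j\}\in E(H)$. These $k$ edges form the detour.
\end{enumerate}
Let $\nu$ be the resulting measure on outcomes. An outcome lists $4\ell$ vertices: the $2m$ \emph{old} vertices $x_0,\dots,x_m,x'_1,\dots,x'_{m-1}$, and the remaining \emph{new} ones. If they are all distinct, the outcome is a copy of $C^3_{2\ell}$. Given the old vertices, the $z_i$ and $z_i'$ are independent and uniform among their possible values. So if we expose the new vertices one at a time, each takes any given value with conditional probability at most $1/D$.

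We check that coincidences are rare. A new vertex repeats an earlier vertex on a set of mass $O(1/D)$. By (\ref{eq:P}), the same bound holds for coincidences among the $x_i$, and among the $x'_i$. Finally, consider the event $x_i=x'_j$ with $0<i,j<m$. By reversal we may assume $j\le m/2$. Given $W$, with ends $u,v$, the $\omega_{uv}$-mass of the good walks $W'$ with $x'_j=x_i$ is either zero or, by (G3), at most
\[
P^j(u,x_i)\frac{R_{m-j}(x_i,v)}{R_m(u,v)}\le\frac{a_{m-j}}{Da_m}\le\frac{d^{(2\ell-1)/3}}{D}\le\frac1K.
\]
So for large $K$, the outcomes with distinct vertices have mass at least $1/(32\ell^4)$. Restrict $\nu$ to these outcomes and normalise it. This defines $\bC$.

\medskip\noindent\textbf{Step 3: the cycle is balanced.}
A set of $j$ edges can be placed in the cycle, with an order on each edge, in $O(1)$ ways. So it is enough to prescribe ordered triples at $j\ge1$ of the $2\ell$ positions, and to show that the mass $\nu_0$ of the outcomes that agree with them is $O(\tau^{j-1}/M)$.

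Let $I$ be the set of $i\in[m]$ for which all $k_i$ edges standing in the place of $e_i$ are prescribed. Let $I'$ be the set of $i$ for which the $i$th edge of $W'$ is prescribed. Put $s=j-|I|-|I'|$.

\smallskip\noindent\emph{Case 1: $I\cup I'\ne\emptyset$.}
The prescription determines an $I$-pattern for $W$ and an $I'$-pattern for $W'$. Let $\mu_0$ be the $\mu$-mass of the pairs with these patterns. At least $2s$ new vertices are prescribed besides those in the patterns. Indeed, a fully prescribed detour has $2(k-1)$ new vertices other than $z_i$, and any $f<k$ edges of a detour contain at least $2f$ vertices other than $y_0$ and $y_k$. Hence $\nu_0\le D^{-2s}\mu_0=(\tau/\rho)^s\mu_0$, and it remains to show that
\begin{equation}\label{eq:goal}
\mu_0=O\left(\rho^s\,\tau^{|I|+|I'|-1}/M\right).
\end{equation}
Let $b=\max\{|I|,|I'|\}$ and $b'=\min\{|I|,|I'|\}$. If $b'=0$, then (\ref{eq:goal}) follows from Claim~\ref{claim:pattern}(a).

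Suppose $b'=m$. Then $s=2(\ell-m)$, and (\ref{eq:full}) reads
\[
\mu_0=O\left(\frac{\tau^{2m-1}}M\cdot\frac n{d^{2m-1}a_m}\right).
\]
So we need $d^{2m-1}a_m\rho^{2(\ell-m)}\ge n$. For $m=\ell$ this is the third condition of (\ref{eq:hyp}). For $m<\ell$, the second and fourth conditions give
\[
d^{2m-1}a_m\rho^{2(\ell-m)}\ge d^{2m-1}\cdot d^{\frac{4(\ell-m)-1}3}\cdot d^{\frac{2(\ell-m-1)}3}\rho^2=d^{2\ell-2}\rho^2\ge n.
\]

Suppose $1\le b'<m$. Apply Claim~\ref{claim:pattern}(a) to the walk with $b$ prescribed triples and Claim~\ref{claim:pattern}(b) to the other walk. This gives
\[
\mu_0=O\left(d^{1-b+b'/3}\,\tau^{b+b'-1}/M\right),
\]
which implies (\ref{eq:goal}) if $b\ge2$. If $b=b'=1$, apply part (a) to $W'$ and part (b) to $W$. The excess factor is $d^{1/3}$, and by the second statement of part (b) it is present only if $m<\ell$ and $I$ is $\{1\}$ or $\{m\}$. In that case a whole detour is prescribed, so $s\ge1$ and $\rho^s\ge d^{1/3}$. This proves (\ref{eq:goal}).

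\smallskip\noindent\emph{Case 2: $I=I'=\emptyset$.}
All prescribed edges lie in detours, and no detour is fully prescribed. Fix a detour with $f\ge1$ prescribed edges. Given this detour and the old vertices, the other $j-f$ prescribed edges appear with probability at most $D^{-2(j-f)}$, as in Case 1.

To bound the mass for the fixed detour, we may ignore goodness and take $W$ with law $\omega$. Then $(y_0,y_{k-1},y_k)$ is a uniformly random ordered edge. The $2k-1$ triples $\{y_0,y_h,y_{h+1}\}$, $1\le h<k$, and $\{y_{h-1},w_h,y_h\}$, $1\le h\le k$, are glued into a tree along $2k-2$ pairs $\sigma$. Each possible value of the configuration has probability
\[
\frac1{6M}\prod_\sigma\frac1{\deg(\sigma)}.
\]
This expression does not depend on the root of the tree. So we may generate the configuration by starting with a uniformly random ordered edge at a prescribed position, and adding a uniformly random third vertex across each gluing pair. The other $f-1$ prescribed edges contain at least $2(f-1)$ further vertices. Therefore $\nu_0\le D^{-2(j-1)}/(6M)\le\tau^{j-1}/M$, as $\rho\ge1$.
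\end{proof}

For the leading constant we need to extend cycles through $(r-1)$-sets of bounded codegree. The following lemma is a variant of an argument of Kostochka, Mubayi and Verstra\"ete~\cite{KMV}, and we include a proof. It uses Rado's canonical theorem~\cite{Rado}: for all $h$ and $T'$ there is $T$ such that every colouring of $[T]^h$ has a subproduct with sides of size $T'$ and a \emph{type} $I\subset[h]$ for which two tuples of the subproduct have the same colour exactly when they agree on $I$.

\begin{lem}\label{lem:canon}
For every $r\ge3$ and $\ell\ge2$ there exists $T$ such that the following holds. Let $Q$ be a complete $(r-1)$-partite $(r-1)$-graph with parts of size $T$. For each edge $\sigma$ of $Q$, let $\phi_1(\sigma),\dots,\phi_\ell(\sigma)$ be distinct vertices outside $\sigma$. Then some of the sets $\sigma\cup\{\phi_i(\sigma)\}$ form a copy of $C^r_{2\ell}$.
\end{lem}

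\begin{proof}
Applying Rado's theorem $\ell$ times, pass to parts $X_1,\dots,X_{r-1}$ of a large size $T'$ on which each $\phi_i$ has a type $I_i$. If $I_i=\emptyset$, let $z_i$ be the constant value of $\phi_i$. These $z_i$ are distinct.

In each case below we describe $2\ell$ edges $\sigma$ of $Q$, each with a label $i$, and extend $\sigma$ by $\phi_i(\sigma)$. The configuration is placed at random in the parts. An added vertex equals a given vertex of the configuration with probability $O(1/T')$. The vertices $\phi_i(\sigma)$ and $\phi_{i'}(\sigma')$ coincide with probability $O(1/T')$ if $I_i\ne\emptyset=I_{i'}$, or if $\sigma$ and $\sigma'$ differ in a part indexed by $I_i\cup I_{i'}$. So we may avoid all such coincidences.
\begin{enumerate}
\item[(i)] Suppose every $I_i$ is empty. Take $\ell$ disjoint linear paths with two edges. Label the edges of the $i$th path by $i$ and $i+1$, modulo $\ell$. The vertices $z_i$ join these paths into a cycle.
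\item[(ii)] Suppose $r\ge4$ and $h\in I_i$ for some $h$ and $i$. Take a copy of $C^{r-1}_{2\ell}$ whose vertices of degree two avoid $X_h$, and label all its edges $i$. If $r=3$ and some $I_i=\{1,2\}$, do the same with any $2\ell$-cycle.
\item[(iii)] Suppose $r=3$ and two types, say $I_1$ and $I_2$, are singletons. Label a $2\ell$-cycle alternately by $1$ and $2$. The only coincidence not excluded above is between adjacent edges $\sigma,\sigma'$ that share their vertex in $X_h$, where $I_1=I_2=\{h\}$. But then $\phi_2(\sigma')=\phi_2(\sigma)\ne\phi_1(\sigma)$.
\item[(iv)] Otherwise $r=3$, and we may assume that $I_\ell=\{1\}$ and all other types are empty. Take a path $y_1x_1yx_2y_2$ with $x_1,x_2\in X_1$, and label its edges $\ell-1,\ell,\ell,1$ in order. Join $z_1$ to $z_{\ell-1}$ through $z_2,\dots,z_{\ell-2}$ by $\ell-2$ further two-edge paths, as in (i).
\end{enumerate}
In each case the extended edges form a copy of $C^r_{2\ell}$.
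\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We use induction on $r$. Let $H$ have $M=tn^{r-1}$ edges, and put $B=B_r(t)$. Note that $t=\Omega(1)$. Define $D$ as follows:
\[
\begin{aligned}
&D=td^{\ell-1}\log n,&&\text{where }d=B/n,&&\text{if }r=3;\\
&D=(M/B)^{1/\lambda},&&\text{where }\lambda=r-1-\tfrac1{2\ell-1},&&\text{if }r\ge4.
\end{aligned}
\]
While some $(r-1)$-set $\sigma$ has positive codegree less than $D$ in the current hypergraph, let $L(\sigma)$ be the set of vertices that complete $\sigma$ to a current edge, and delete those edges. Let $F$ be what remains. Every $(r-1)$-shadow of $F$ has codegree at least $D$. Every deleted edge is $\sigma\cup\{v\}$ for exactly one pair $(\sigma,v)$ with $v\in L(\sigma)$.

Let $b_0=8r\ell^2$ and $3\gamma=\epsilon/(\ell-1+\epsilon)$. The lists $L(\sigma)$ of size at most $\ell-1$ account for at most $(\ell-1)\binom n{r-1}\le(1-3\gamma)M$ edges. So one of the following three cases occurs.

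\medskip\noindent\textbf{Case 1: $e(F)\ge\gamma M$.}
If $r\ge4$, then $F$ is $B$-balanced by Lemma~\ref{lem:greedy}. If $r=3$, we apply Lemma~\ref{lem:walk} to $F$. Here
\[
\rho=\frac{ndD^2}{e(F)}\ge\frac{td^{2\ell-1}(\log n)^2}n.
\]
By the definition of $d$, we have $d^{2\ell-1}\ge n$ and $t^2d^{6\ell-4}\ge n^3$. Hence
\[
d^{2\ell-2}\rho^2\ge t^2d^{6\ell-4}/n^2\ge n\qquad\text{and}\qquad\rho^3\ge td(\log n)^6\ge d.
\]
Also $D\ge Kd^{\ell-1}$. So (\ref{eq:hyp}) holds and $F$ is $B$-balanced. In both cases, $H$ is $B$-balanced too.

\medskip\noindent\textbf{Case 2: the lists of size at least $b_0$ account for at least $\gamma M$ edges.}
By the pigeonhole principle there is $b$ with $b_0\le b<D$ such that the $(r-1)$-graph $G=\{\sigma:b\le|L(\sigma)|<2b\}$ has $b\cdot e(G)=\Omega(M/\log n)$. We first show that $G$ is $B$-balanced.

If $r=3$, then $e(G)=\Omega\left(n^2d^{1-\ell}(\log n)^{-2}\right)$. Since $d=O(n^{3/(6\ell-4)})$ and $\frac3{6\ell-4}<\frac1\ell$, Theorem~\ref{thm:MS} applies. It gives the claim because $(n^2/e(G))^{1/(\ell-1)}\lesssim d$.

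If $r\ge4$, then $M/D=M^{1-1/\lambda}B^{1/\lambda}=\Omega(n^{r-2+1/\lambda})$. So $t'=e(G)/n^{r-2}\ge n^{1/(r-1)}$. For $r=4$ this exceeds $n^{1/(4\ell-2)}$, so $B_{r-1}(t')=B$ for all $r\ge4$. The inductive hypothesis gives the claim.

Now take the random copy of $C^{r-1}_{2\ell}$ in $G$, and extend each of its edges $\sigma$ by an independent uniformly random vertex of $L(\sigma)$. The result fails to be a copy of $C^r_{2\ell}$ with probability at most $4r\ell^2/b\le1/2$. Conditioning on success, we obtain $\bC$ with
\[
\Pr[J\subset\bC]\lesssim b^{-|J|}\frac{B^{|J|-1}}{e(G)^{|J|}}\lesssim\frac{B^{|J|-1}}{M^{|J|}}.
\]

\noindent\textbf{Case 3: the lists of size in $[\ell,b_0)$ account for at least $\gamma M$ edges.}
Then $M=\Theta(n^{r-1})$, and $G=\{\sigma:|L(\sigma)|\ge\ell\}$ has $\Omega(n^{r-1})$ edges. Take $T$ from Lemma~\ref{lem:canon}. By the supersaturation theorem of Erd\H{o}s and Simonovits~\cite{ES83}, $G$ contains $\Omega(n^{(r-1)T})$ complete $(r-1)$-partite $(r-1)$-graphs with parts of size $T$. Choose one of them, $Q$, uniformly at random. Let $\bC$ be a cycle that Lemma~\ref{lem:canon} provides for $Q$, with the $\phi_i(\sigma)$ taken from $L(\sigma)$.

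Any $v$ given vertices all lie in $Q$ with probability $O(n^{-v})$, and each edge of $\bC$ has at most one vertex outside $Q$. So $j<2\ell$ edges of $\bC$ cover at least $(r-2)j+1$ vertices of $Q$, and all $2\ell$ edges cover at least $2\ell(r-2)$. For $1\le|J|=j\le2\ell$ this gives
\[
\Pr[J\subset\bC]=O\left(n^{-(r-2)j-1+\frac{j-1}{2\ell-1}}\right)=O\left(B^{j-1}/M^j\right).\qedhere
\]
\end{proof}

\section{Container theorems}\label{sec:cont}
We use the following form of the hypergraph container lemma.

\begin{thm}[Balogh, Morris and Samotij~\cite{BMS18}]\label{thm:BMS}
For every $k\ge2$ there exists $\delta>0$ such that the following holds. Let $\S$ be a nonempty $k$-graph on $v$ vertices, and let $b$ and $L$ be positive integers with
\[
\Delta_j(\S)\le\left(\frac bv\right)^{j-1}\frac{e(\S)}L\qquad\text{for all }1\le j\le k.
\]
Then there is a family of at most $v^{kb}$ vertex sets, each of size at most $v-\delta L$, such that every independent set of $\S$ lies in one of them.
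\end{thm}

\begin{thm}\label{thm:cont}
Let $r\ge3$, $\ell\ge2$ and $\epsilon>0$. For every $t$ with $tn^{r-1}\ge(\ell-1+\epsilon)\binom n{r-1}$, there is a collection $\C$ of $r$-graphs on $[n]$ such that
\begin{enumerate}
\item[(a)] $\log|\C|\lesssim B_r(t)$;
\item[(b)] $e(G)\le tn^{r-1}$ for all $G\in\C$;
\item[(c)] every $C^r_{2\ell}$-free $r$-graph on $[n]$ is contained in a member of $\C$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $B=B_r(t)$, and let $H$ have more than $tn^{r-1}$ edges. Since $B_r$ is non-increasing, Theorem~\ref{thm:super} shows that $H$ is $B$-balanced. Let $\bC$ be the corresponding random copy.

The copies that $\bC$ takes with probability less than $n^{-2\ell r}/2$ have total probability at most $1/2$. Splitting the others dyadically, we find $w>0$ and a collection $\S$ of $\Omega(1/(w\log n))$ copies, each taken with probability in $[w,2w)$. Then
\[
\Delta_j(\S)\le\frac1w\max_{|J|=j}\Pr[J\subset\bC]\lesssim\left(\frac B{e(H)}\right)^{j-1}\frac{|\S|}{e(H)}.
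\]
View $\S$ as a $2\ell$-graph on $E(H)$. Apply Theorem~\ref{thm:BMS} with $b=\lceil B\rceil$ and $L=\lfloor e(H)/(\log n)^{C}\rfloor$, for a suitable $C=C(r,\ell)$. We obtain $\exp(O(B\log n))$ subgraphs of $H$, one of which contains any given $C^r_{2\ell}$-free subgraph of $H$. Each has at most $(1-\Omega((\log n)^{-C}))e(H)$ edges.

Start with the complete $r$-graph. In each round, apply this step to every current container with more than $tn^{r-1}$ edges. The process ends after $O((\log n)^{C+1})$ rounds, so $\log|\C|=O(B(\log n)^{C+2})$.
\end{proof}

\section{Random Tur\'an theorems for linear even cycles}\label{sec:upper}

\begin{proof}[Proof of Theorems~\ref{thm:main3} and~\ref{thm:main4}]
Choose $C_0=C_0(r,\ell)\ge1$ so that $\log|\C|\le(\log n)^{C_0-1}B_r(t)$ in Theorem~\ref{thm:cont}, and fix $0<\epsilon<1$. Put $d_0=(p^2n^5)^{\frac1{6\ell-2}}$ if $r=3$, and $d_0=0$ otherwise. Let
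\[
m=\max\left\{(\ell-1+\epsilon)p\binom n{r-1},\ (\log n)^{C_0}n^{1+\frac1{2\ell-1}},\ (\log n)^{C_0}nd_0\right\},\qquad t=\frac m{pn^{r-1}}.
\]
If $r=3$, then $t\ge d_0/(pn)$, so $n^3/t^2\le p^2n^5/d_0^2=d_0^{6\ell-4}$. Thus $B_r(t)\le m/(\log n)^{C_0}$ for every $r\ge3$.

Theorem~\ref{thm:cont} gives at most $\exp(m/\log n)$ containers, each with at most $m/p$ edges. By the Chernoff bound, a given container shares more than $(1+\epsilon)m$ edges with $G^r_{n,p}$ with probability at most $\exp(-\epsilon^2m/3)$. A union bound shows that a.a.s.
\[
\ex(G^r_{n,p},C^r_{2\ell})\le(1+\epsilon)m.
\]

Take $C=2C_0$. For $r=3$ we have
\[
nd_0=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}},\qquad \frac{pn^2}{nd_0}=\left(pn^{1-\frac3{6\ell-4}}\right)^{\frac{3\ell-2}{3\ell-1}},
\]
and $d_0\ge n^{\frac1{2\ell-1}}$ exactly when $p\ge p_0$. This gives the two upper bounds in Theorem~\ref{thm:main3} for $p\le p_1$.

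Now suppose that $r=3$ and $p\ge p_1$, or that $r\ge4$ and $p$ is as in Theorem~\ref{thm:main4}. Then the first term in the definition of $m$ is the largest. Since $\epsilon$ is arbitrary and $C$ does not depend on it, the upper bound $(\ell-1+o(1))p\binom n{r-1}$ follows. For the lower bound, take the edges of $G^r_{n,p}$ that meet a fixed set of $\ell-1$ vertices and apply the Chernoff bound. These edges contain no $C^r_{2\ell}$, since a vertex lies in at most two edges of a linear cycle.
\end{proof}

\section{Lower bounds for triple systems}\label{sec:lower}
We adapt the blow-up construction of Morris and Saxton~\cite{MS}; see also~\cite{SV} for hypergraphs. A closed walk $a_0a_1\dots a_{2\ell-1}a_0$ in a graph is \emph{reduced} if $a_{i-1}\ne a_{i+1}$ for all $i$ modulo $2\ell$.

\begin{prop}\label{prop:blow}
Let $k,s\ge1$ be integers, and let $G$ be a graph on at most $n/s$ vertices with $T$ triangles. Suppose that each edge lies in at most $k$ triangles, and that each ordered edge is the first step of at most $s$ reduced closed walks of length $2\ell$. Then
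\[
\E\left[\ex(G^3_{n,p},C^3_{2\ell})\right]\ge\frac{Ts^3}2\min\left\{p,\frac1{24ks^2}\right\}.
\]
\end{prop}

\begin{proof}
Assign disjoint $s$-subsets of $[n]$, called \emph{fibres}, to the vertices of $G$. A \emph{candidate} is a triple with one vertex in each of the three fibres of a triangle. There are $Ts^3$ candidates. Inside $G^3_{n,p}$ we may keep each of them independently with probability $q=\min\{p,1/(24ks^2)\}$.

Two distinct candidates \emph{clash} if they share a vertex $v$ and both meet some fibre not containing $v$. A candidate clashes with at most $6ks^2$ others. Call a copy of $C^3_{2\ell}$ made of candidates \emph{clean} if no two of its edges clash. The vertices of degree two in a clean copy project to a reduced closed walk in $G$. Hence a candidate lies in at most
\[
6\cdot s\cdot s^{2\ell-2}\cdot(ks)^{2\ell-1}=6(ks^2)^{2\ell-1}
\]
clean copies. The factors count, in order, the ordered pair of degree-two vertices in the candidate, the walk, the other vertices of degree two, and the other vertices of degree one.

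Delete every kept candidate that clashes with a kept candidate or lies in a clean copy of kept candidates. What remains is $C^3_{2\ell}$-free. A kept candidate is deleted with probability at most $6/24+6/24^{2\ell-1}\le1/2$.
\end{proof}

\begin{lem}\label{lem:count}
Let $A$ be a $k$-graph of girth greater than $2\ell$ and maximum degree at most $\kappa$, where $\kappa\ge k$. Let $G$ be the graph of its $2$-shadows. Then each ordered edge of $G$ is the first step of $O(\kappa^{\ell-2}k^\ell)$ reduced closed walks of length $2\ell$, where the implied constant depends only on $\ell$.
\end{lem}

\begin{proof}
Each edge of $G$ lies in a unique edge of $A$. So a reduced closed walk gives a closed walk of length $4\ell$ in the incidence graph of $A$. By the girth condition it traces a tree $R$. Every edge of $R$ is traversed at least twice, so $R$ has at most $2\ell$ edges.

Suppose that $j$ nodes of $R$ are edges of $A$. Each of them has degree at least two in $R$. If all had degree two, our walk would be a reduced closed walk in a subtree of $G$, which is impossible. So $2j+1\le2\ell$, that is, $j\le\ell-1$. At most $2\ell+1-j$ nodes of $R$ are vertices of $A$.

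There are $O(1)$ possible shapes for the tree together with the walk on it. The first step fixes two vertices and one edge of $A$. Each further edge has at most $\kappa$ choices, and each further vertex at most $k$. The total is $O(\kappa^{j-1}k^{2\ell-1-j})=O(\kappa^{\ell-2}k^\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is given by Theorem~\ref{thm:main3}. For the lower bound, let $\delta>0$ be a small constant and put
\[
N=\left\lfloor\delta n^{\frac\ell{2\ell-2+2\alpha}}\right\rfloor,\qquad d=N^{1/\ell},\qquad k=\lfloor d^\alpha\rfloor,\qquad\kappa=\lceil d/k\rceil\ge k.
\]
By (\ref{eq:moore}), there is a $k$-graph $A$ on $N$ vertices with girth greater than $2\ell$ and $N^{1-o(1)}d/k^2$ edges. We may assume that $e(A)\le N\kappa/k$. Split each vertex of degree greater than $\kappa$ into as few vertices of degree at most $\kappa$ as possible. This leaves at most $2N$ vertices and does not decrease the girth.

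Let $G$ be the graph of $2$-shadows of $A$. By the girth condition, each edge of $G$ lies in exactly $k-2$ triangles, and $G$ has $T=e(A)\binom k3$ triangles. By Lemma~\ref{lem:count}, the condition on walks in Proposition~\ref{prop:blow} holds for some $s=\Theta(d^{\ell-2+2\alpha})$, with implied constants depending only on $\ell$. Then $2Ns=\Theta(d^{2\ell-2+2\alpha})$ is at most $n$ if $\delta$ is small. With $\delta$ fixed, we have
\[
Ns=\Theta(n),\qquad p=\Theta\left(d^{-(2\ell-4+5\alpha)}\right)=\Theta\left(\frac1{ks^2}\right),\qquad p^2n^5=\Theta(d^{6\ell-2}).
\]
So Proposition~\ref{prop:blow} shows that $Z=\ex(G^3_{n,p},C^3_{2\ell})$ satisfies
\[
\E Z=\Omega(Ts/k)\ge n^{1-o(1)}d=p^{\frac1{3\ell-1}}n^{1+\frac5{6\ell-2}-o(1)}.
\]
Deleting an edge lowers $Z$ by at most one, and at most $Z$ edges have this effect. The Efron--Stein inequality therefore gives $\operatorname{Var}Z\le\E Z$, and a.a.s.\ $Z\ge\E Z/2$.
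\end{proof}

\section{Concluding remarks}
\begin{itemize}
\item It remains to determine $\ex(G^3_{n,p},C^3_{2\ell})$ between $p_0$ and $p_1$ without a girth hypothesis. Proposition~\ref{prop:blow} needs less than (\ref{eq:moore}). A graph with $d^{\ell+o(1)}$ vertices and degree $d$ would suffice if each edge lies in about $k=d^\alpha$ triangles and in at most $d^{\ell-2+o(1)}k^2$ reduced closed walks of length $2\ell$.

\item The dominant walks in Lemma~\ref{lem:count} go out and back along a path, and turn around at each end by passing through a triangle. These are the cycles that Lemma~\ref{lem:walk} builds when $m=\ell-1$, which explains why the two bounds meet. Walks inside a single edge of $A$, which correspond to greedy expansion, contribute only $O(k^{2\ell-2})$. For $\ell=2$ the two kinds coincide, and this is why our exponent then equals Nie's.

\item Theorem~\ref{thm:cont} also improves the counting bound of~\cite{Nie} for $\ell\ge3$. Let $C$ and $C'$ be suitable constants, and let $(\log n)^Cn^{1+\frac1{2\ell-1}}\le m\le n^{1+\frac3{6\ell-4}}$. Taking $t=(\log n)^{C'}n^{3/2}(n/m)^{3\ell-2}$ gives at most $e^m$ containers. So the number of $C^3_{2\ell}$-free $3$-graphs on $[n]$ with $m$ edges is at most
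\[
e^m\binom{tn^2}m\le\left(\frac{(\log n)^{O(1)}\,n^{3\ell+3/2}}{m^{3\ell-1}}\right)^m.
\]
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BGM} J. Balogh, R. I. Garcia and A. Methuku. Counting hypergraphs without linear cycles of fixed length. arXiv:2609.38772, 2026.
\bibitem{BMS15} J. Balogh, R. Morris and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28, 2015.
\bibitem{BMS18} J. Balogh, R. Morris and W. Samotij. The method of hypergraph containers. \emph{Proceedings of the International Congress of Mathematicians}, 2018.
\bibitem{BNS} J. Balogh, B. Narayanan and J. Skokan. The number of hypergraphs without linear cycles. \emph{J. Combin. Theory Ser. B} 134, 2019.
\bibitem{CG} D. Conlon and W. T. Gowers. Combinatorial theorems in sparse random sets. \emph{Ann. of Math.} 184, 2016.
\bibitem{CKLL} D. Conlon, J. H. Kim, C. Lee and J. Lee. Some advances on Sidorenko's conjecture. \emph{J. London Math. Soc.} 98, 2018.
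\bibitem{ES82} P. Erd\H{o}s and M. Simonovits. Compactness results in extremal graph theory. \emph{Combinatorica} 2, 1982.
\bibitem{ES83} P. Erd\H{o}s and M. Simonovits. Supersaturated graphs and hypergraphs. \emph{Combinatorica} 3, 1983.
\bibitem{FJ} Z. F\"uredi and T. Jiang. Hypergraph Tur\'an numbers of linear cycles. \emph{J. Combin. Theory Ser. A} 123, 2014.
\bibitem{Hoo} S. Hoory. The size of bipartite graphs with a given girth. \emph{J. Combin. Theory Ser. B} 86, 2002.
\bibitem{JL} T. Jiang and S. Longbrake. On the number of $H$-free hypergraphs. arXiv:2409.06810.
\bibitem{KMV} A. Kostochka, D. Mubayi and J. Verstra\"ete. Tur\'an problems and shadows I: Paths and cycles. \emph{J. Combin. Theory Ser. A} 129, 2015.
\bibitem{MS} R. Morris and D. Saxton. The number of $C_{2\ell}$-free graphs. \emph{Adv. Math.} 298, 2016.
\bibitem{MY20} D. Mubayi and L. Yepremyan. Random Tur\'an theorem for hypergraph cycles. arXiv:2007.10320.
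\bibitem{MY23} D. Mubayi and L. Yepremyan. On the random Tur\'an number of linear cycles. arXiv:2304.15003.
\bibitem{Nie} J. Nie. Tur\'an theorems for even cycles in random hypergraph. \emph{J. Combin. Theory Ser. B} 167, 2024. arXiv:2304.14588.
\bibitem{NS} J. Nie and S. Spiro. Random Tur\'an problems for hypergraph expansions. arXiv:2408.03406.
\bibitem{Rado} R. Rado. Direct decomposition of partitions. \emph{J. London Math. Soc.} 29, 1954.
\bibitem{ST} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.} 201, 2015.
\bibitem{Sch} M. Schacht. Extremal results for random discrete structures. \emph{Ann. of Math.} 184, 2016.
\bibitem{SV} S. Spiro and J. Verstra\"ete. Counting hypergraphs with large girth. \emph{J. Graph Theory} 100, 2022. arXiv:2010.01481.
\end{thebibliography}

\end{document}
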